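\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\p{\partial}
\def\S{\Sigma}
\def\G{\Gamma}
\def\O{\Omega}
\def\mF{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Equal-Pressure Foams with Arbitrarily Many Faces]{Equal-Pressure Foams with Arbitrarily Many Faces per Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that infinitely many combinatorial types of cells occur in equal-pressure foams in $\R^3$, answering a question of Sullivan (\cite{SM}). For every $n\geq 0$ we construct such a foam whose cells are the lattice translates of one topological ball with $14+8n$ faces. As a corollary, Kusner's lower bound (\cite{Ku}) for the average number of faces has no upper counterpart. The foams are generated by reflecting a capillary minimal disc in a box, and the period problem is solved by estimating a harmonic function with mixed boundary conditions. Finally, we realise the $N$-gonal prism as a cell for every $N\geq 7$, in a foam which also has unbounded cells.
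\end{abstract}

\maketitle

\section{Introduction}
Sullivan (\cite{SM}, see also \cite{Sul}) raised the problem of determining which cells occur in a soap foam that fills space and has the same pressure in every cell. Such a foam consists of minimal surfaces meeting according to Plateau's laws (Definition \ref{foam}). We consider the following part of the problem.

\begin{ques}[The finiteness question]\label{question}
Are there only finitely many combinatorial types of cells in equal-pressure foams in $\R^3$?
\end{ques}

In the plane the answer is yes, since the edges are straight and every bounded cell is a hexagon. In space, the main general result is due to Kusner.

\begin{thm}(\cite{Ku})\label{Kusner}
In a triply periodic equal-pressure foam whose cells are balls and whose faces are discs, the average number of faces of a cell is at least
$$2+\frac{2\pi}{3\arccos(1/3)-\pi}=13.39\ldots$$
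\end{thm}

The basic example is Kelvin's foam (\cite{Ke},\cite{KS}), whose cells are the lattice translates of a curved truncated octahedron with $14$ faces. The cell proposed by Williams (\cite{Wi}) also has $14$ faces, and by a theorem of Minkowski no convex lattice tile has more. Fundamental domains of least boundary area (\cite{Ch},\cite{CN}) give an equal-pressure foam for every lattice, but their existence proof does not determine the number of faces. To our knowledge, it was not known whether Theorem \ref{Kusner} can be complemented by an upper bound. We show that it cannot, even for lattice tilings.

\begin{thm}\label{main}
For every integer $n\geq 0$ there is an equal-pressure foam in $\R^3$ whose cells are the translates of a single compact cell by a body-centred tetragonal lattice. The cell is a topological ball with $14+8n$ faces, all of which are discs:
\begin{enumerate}
\item $8$ curved faces with $4n+6$ sides,
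\item $6$ planar faces with four sides,
\item $8n$ planar faces with two sides.
\end{enumerate}
\end{thm}

This has the following consequence.
\begin{cor}
The answer to Question \ref{question} is no. Moreover, the average number of faces of a cell is unbounded among triply periodic equal-pressure foams with compact congruent cells.
\end{cor}

Combinatorially, these foams arise from Kelvin's by keeping only every $(2n+1)$-st horizontal square in each vertical column of cells. The task is to put this pattern in equilibrium.

Here is the plan of the proof. For $a,c>0$ consider the rectangular box
$$Q=\{x\in\R^3 \,:\, |x_1|+|x_2|\leq a,\ |x_3|\leq c\}$$
and its opposite corners $o_A=(0,-a,c)$ and $o_B=(0,a,-c)$. We call the three sides of $Q$ through $o_A$ the $A$-sides, and the three through $o_B$ the $B$-sides. The edges along which an $A$-side meets a $B$-side form a skew hexagon $H$, with two vertical and four horizontal edges. Each side of $Q$ has two edges in $H$. The foam is obtained by repeatedly reflecting the following surface.

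\begin{lma}\label{disc}
For every $n\geq 0$ there exist $a,c>0$ and an embedded minimal disc $\S\subset Q$ with $\S\cap\p Q=\p\S$ and unit normal $\nu$ such that
\begin{enumerate}
\item $\S$ separates $o_A$ from $o_B$, and $\nu$ points to the side of $o_B$. Moreover, $\S$ is invariant under $x_1\mapsto -x_1$ and under $R(x)=(x_1,-x_2,-x_3)$.
\item $\p\S$ consists of $4n+6$ arcs. They meet the edges of $Q$ only at their endpoints, which are interior points of edges of $H$. Each side of $Q$ contains one arc joining its two edges in $H$. Each vertical side contains $n$ further arcs with both ends on its vertical edge in $H$. On each side, the regions which the arcs cut off from $o_A$ or $o_B$ are pairwise disjoint.
\item If $e$ denotes the outward unit normal of $Q$, then $\nu\cdot e=-\frac12$ along the arcs in the $A$-sides and $\nu\cdot e=\frac12$ along the arcs in the $B$-sides.
\item $\S$ is real analytic up to the open arcs. Near each endpoint of an arc, $\S$ is the image of a closed planar sector of angle $\arccos(-1/3)$ under a $C^{1,\gamma}$ conformal immersion.
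\end{enumerate}
\end{lma}

By (3), the Gauss map sends each boundary arc into a known circle. We therefore prescribe the Gauss image of one half of $\S$ as a chain of strips, and map it conformally onto a rectangle. The Weierstrass integral then has the correct contact angles automatically. What remains are $n$ period conditions, which say that arcs in parallel planes actually lie in the same plane. We solve them when the strips are long, using harmonic measure estimates and the Poincar\'e--Miranda theorem. Embeddedness follows from three monotonicity formulae.

Building periodic minimal surfaces from pieces bounded by mirror planes is classical, see for example \cite{FW}; there the contact angle is $\pi/2$. Near the vertical edges of $H$, our foams resemble the saddle towers of Scherk and Karcher (\cite{Ka}) with their holes spanned by flat films. Prescribing the Weierstrass data through flat domains is in the spirit of Weber and Wolf (\cite{WW}), and solving many period conditions near a degenerate limit is in the spirit of Traizet (\cite{Tr}).

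\

For $n\geq1$ the cell in Theorem \ref{main} has two-sided faces, so it is not combinatorially a convex polyhedron, and it shares its faces with only $14$ neighbours. If some cells of the foam may be unbounded, the same method gives infinitely many types of convex polyhedra.

\begin{thm}\label{prisms}
For every $N\geq 7$ there is an equal-pressure foam in $\R^3$ consisting of $N$ unbounded cells and an infinite stack of congruent compact cells, each of which is combinatorially an $N$-gonal prism.
\end{thm}

We do not decide whether finiteness holds when every cell of the foam is required to be compact and combinatorially a convex polyhedron. Nor do we address Sullivan's further question of whether a tetrahedron or a dodecahedron can occur. Our foams are equilibria, and we make no claim about their stability.

\

Section \ref{Preliminaries} collects the definitions and three classical tools. The Weierstrass data are set up in Section \ref{Integral Formulae}, and Lemma \ref{disc} is proved in Section \ref{Capillary Discs}. Theorems \ref{main} and \ref{prisms} are proved in Sections \ref{Lattice Foams} and \ref{Prismatic Cells}. The estimates for the mixed boundary problem are in Appendix \ref{Estimates}, and the regularity at the vertices is in Appendix \ref{Regularity}.

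\section{Preliminaries}\label{Preliminaries}
\begin{defn}\label{foam}(cf. \cite{Ta},\cite{Sul},\cite{BM})
An equal-pressure foam is a closed set $\mF\subset\R^3$ which is a locally finite disjoint union of connected faces, edges and vertices such that
\begin{enumerate}
\item each face is an embedded minimal surface, smooth up to the edges and $C^{1,\gamma}$ up to the vertices for some $\gamma>0$,
\item along each edge exactly three faces meet, at angles $2\pi/3$,
\item at each vertex four edges and six faces meet, tangent to the cone over the $1$-skeleton of a regular tetrahedron.
\end{enumerate}
The cells are the closures of the components of $\R^3\setminus\mF$. The combinatorial type of a cell is that of the decomposition of its boundary into faces, edges and vertices.
\end{defn}

Throughout, $\alpha=\arcsin(1/\sqrt3)$. Thus
$$\cos\alpha=\sqrt2\sin\alpha,\qquad \pi-2\alpha=\arccos(-1/3),\qquad \tan(\tfrac\pi2-2\alpha)=1/\sqrt8 .$$
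We write $u=t+iv$. Since $\cosh u=\cosh t\cos v+i\sinh t\sin v$, we have
\begin{equation}\label{argcosh}
|\arg\cosh u|<\beta\qquad\text{whenever } |v|\leq\beta \text{ and } 0<\beta<\pi/2.
\end{equation}

The first tool is the Weierstrass representation, combined with Joachimsthal's theorem on lines of curvature.

\begin{prop}\label{Weierstrass}
Let $\Phi:\C\to\C^3\setminus\{0\}$ be holomorphic with $\Phi\cdot\Phi=0$. Let $\nu:\C\to\mathbb{S}^2$ satisfy
\begin{equation}\label{Rodrigues}
\re\Phi=\mu\,\p_t\nu,\qquad \im\Phi=\mu\,\p_v\nu
\end{equation}
for a real function $\mu$. On a simply connected domain, let $u$ be a non-constant holomorphic function and $\omega$ a nowhere vanishing holomorphic $1$-form. Then
\begin{enumerate}
\item $X=\re\int\Phi(u)\,\omega$ is a conformal minimal immersion with unit normal $\nu(u)$,
\item if $\omega\,du$ is real along an arc and $\nu\cdot e$ is constant along it for a fixed vector $e$, then $X\cdot e$ is constant along it.
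\end{enumerate}
\end{prop}
\begin{proof}
The map $X$ is harmonic, and it is a conformal immersion because $\Phi$ is null and non-zero. Its tangent plane is spanned by $\re\Phi$ and $\im\Phi$, which are orthogonal to $\nu$ by \eqref{Rodrigues}. Along the arc in (2), away from the isolated zeros of $du$, we have $\omega=r\,d\bar u$ with $r$ real. Hence $dX=r(\re\Phi\,dt+\im\Phi\,dv)=r\mu\,d\nu$.
\end{proof}

\begin{prop}\label{graph}
A continuous map from a closed disc to $\R^2$ which is injective on the boundary and a local diffeomorphism in the interior is injective.
\end{prop}
\begin{proof}
Let $J$ be the image of the boundary, a Jordan curve. The Jacobian has one sign, so by degree theory a point inside $J$ has one preimage and a point outside has none. The map is open in the interior, so no interior point is mapped to $J$.
\end{proof}

\begin{thm}(Poincar\'e--Miranda, \cite{Mi})\label{Miranda}
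Let $I:[-L,L]^n\to\R^n$ be continuous. If $\pm I_j(d)>0$ whenever $d_j=\pm L$, for every $j$, then $I$ has a zero.
\end{thm}

\section{Integral Formulae}\label{Integral Formulae}
Put $\lambda=\sqrt2\cosh t+\cos v$ and
\begin{equation*}
\begin{split}
\Phi(u)&=\big(-i(\sqrt2\cosh u+1),\ \sinh u,\ \cosh u+\sqrt2\big),\\
\nu(u)&=\lambda^{-1}\big(\sin v,\ \cosh t+\sqrt2\cos v,\ -\sinh t\big).
\end{split}
\end{equation*}
Direct computation gives $\Phi\neq0$, $\Phi\cdot\Phi=0$, $|\nu|=1$ and
\begin{equation}\label{RePhi}
\begin{split}
-\lambda^2\p_t\nu&=\big(\sqrt2\sinh t\sin v,\ \sinh t\cos v,\ \cosh t\cos v+\sqrt2\big)=\re\Phi,\\
-\lambda^2\p_v\nu&=\big(-\sqrt2\cosh t\cos v-1,\ \cosh t\sin v,\ \sinh t\sin v\big)=\im\Phi.
\end{split}
\end{equation}
So Proposition \ref{Weierstrass} applies. On the strip $|v|\leq\alpha$ we have $\nu_2>0$, and
\begin{equation}\label{circles}
\begin{aligned}
\nu_1&=0 &&\text{on } \{v=0\},\\
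\nu\cdot\tfrac1{\sqrt2}(1,\mp1,0)&=\mp\tfrac12 &&\text{on } \{v=\pm\alpha\},\\
\nu_3&=-\tfrac12 &&\text{on } \{t=f(v)\},
\end{aligned}
\end{equation}
where $f(v)=\arsinh 1+\arsinh(\cos v/\sqrt2)$. The function $f$ is even, and $f'(v)=-\sin v/\sqrt{2+\cos^2v}$. For $|v|\leq\alpha$ we have $0<f<2$ and
\begin{equation}\label{slope}
|\arctan f'(v)|\leq\tfrac\pi2-2\alpha,\quad\text{with equality at } v=\pm\alpha.
\end{equation}

\subsection{The Gauss image}
Fix $n\geq0$ and parameters $T=(T_0,\dots,T_{2n})$ with $T_j>4$ and $T_j=T_{2n-j}$. Take disjoint copies of the following regions of the $u$-plane:
\begin{equation*}
\begin{aligned}
P_j&=\{0\leq(-1)^jv\leq\alpha\} &&\text{for } 1\leq j\leq 2n,\\
P_j&=\{0\leq(-1)^jv\leq\alpha,\ t\geq f(v)\} &&\text{for } j=0 \text{ and } j=2n+1.
\end{aligned}
\end{equation*}
For $0\leq j\leq 2n$, glue $P_j$ to $P_{j+1}$ along the ray $\{v=0,\ (-1)^jt\geq T_j\}$. Then $P_j\cup P_{j+1}$ contains the half-strip $\{(-1)^jt>T_j,\ |v|\leq\alpha\}$, and we add a point $p_j$ at its infinite end. The resulting space $G$ is a chain of closed discs glued along boundary arcs, so it is a closed disc. Its interior is a Riemann surface with local coordinate $u$. In positive order, $\p G$ consists of
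\begin{enumerate}
\item $\G_0$, the union of the unglued segments of $\{v=0\}$,
\item $\G_+$, the arc $\{t=f(v)\}$ of $P_{2n+1}$,
\item $\G_1$, the union of the boundary lines $\{v=\pm\alpha\}$ and the points $p_j$,
\item $\G_-$, the arc $\{t=f(v)\}$ of $P_0$.
\end{enumerate}

By the Riemann mapping theorem, there are a unique $\ell>0$ and a unique homeomorphism
$$\zeta=\sigma+iy:\ G\to\O=[-\ell,\ell]\times[0,1],$$
conformal in the interior, which takes $\G_0$, $\G_1$, $\G_\pm$ to $\{y=0\}$, $\{y=1\}$, $\{\sigma=\pm\ell\}$ respectively. Equivalently, $y$ is the bounded harmonic function on $G$ with $y=0$ on $\G_0$, $y=1$ on $\G_1$ and vanishing normal derivative on $\G_\pm$. We identify $G$ with $\O$. We call $p_0,\dots,p_{2n}$ and the two upper corners $\pm\ell+i$ the singular points.

On $P_j$ we put $s=(-1)^jt$, so that $s+i|v|=(-1)^ju$ is a holomorphic coordinate. By the Cauchy--Riemann equations and the Hopf lemma,
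\begin{equation}\label{density}
d\sigma=\rho_j(s)\,ds\quad\text{along }\G_1\cap P_j,\qquad\text{where } \rho_j=\frac{\p y}{\p|v|}>0.
\end{equation}

Since $T_j=T_{2n-j}$, conjugation $u\mapsto\bar u$ from $P_j$ to $P_{2n+1-j}$ is an anticonformal involution of $G$. By the uniqueness of $\zeta$, it is the map $\zeta\mapsto-\bar\zeta$. In particular $p_n=i$.

\subsection{The Weierstrass integral}
Let $F$ be the holomorphic function on $\O$ with $F(0)=0$ whose imaginary part is the bounded harmonic function with
$$\im F=0\ \text{ on }\G_0\cup\G_1,\qquad \im F=\arctan f'(v)\ \text{ on }\G_\pm.$$
Then $F(-\bar\zeta)=\overline{F(\zeta)}$, and by \eqref{slope},
\begin{equation}\label{ImF}
|\im F|\leq\tfrac\pi2-2\alpha.
\end{equation}
By Schwarz reflection, $u$ and $F$ extend holomorphically across $\p\O$ away from the singular points. This includes the lower corners: both functions are real on $\G_0$, and $f$ is even, so we may first reflect across $\G_0$. Define
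$$\omega=e^F d\zeta,\qquad X(\zeta)=\re\int_0^\zeta\Phi(u)\,\omega .$$

The following lemma is proved in Appendix \ref{Regularity}.
\begin{lma}\label{corners}
$X$ is continuous on $\O$. Near each singular point, after a conformal change of parameter, $X$ is a $C^{1,\gamma}$ conformal immersion of a closed sector of angle $\pi-2\alpha$.
\end{lma}

\begin{lma}\label{formulae}
Away from the singular points, $X$ is a minimal immersion with normal $\nu(u)$, and
\begin{enumerate}
\item $X(-\bar\zeta)=RX(\zeta)$,
\item $\p_y(X_1+X_2)>0$, $\p_y(X_1-X_2)>0$ and $\p_\sigma X_3>0$,
\item $X_1=0$ on $\G_0$, and $X_3=\pm c$ on $\G_\pm$ for some $c>0$,
\item along $\G_1\cap P_j$,
\begin{equation}\label{alongarc}
dX_1=\cos\alpha\,\sinh s\ e^F\rho_j\,ds,\qquad dX_2=(-1)^j\,dX_1 .
\end{equation}
\end{enumerate}
\end{lma}
\begin{proof}
The involution $\zeta\mapsto-\bar\zeta$ changes $u$ to $\bar u$ and $\omega$ to $-\bar\omega$. Since $\overline{\Phi(\bar u)}=(-\Phi_1,\Phi_2,\Phi_3)(u)$, we get (1).

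Using $\sqrt2\cosh u\pm i\sinh u=\sqrt3\cosh(u\pm i\alpha)$, we have
\begin{equation*}
\begin{split}
\p_y(X_1\pm X_2)&=\re\big[\big(1+\sqrt3\cosh(u\pm i\alpha)\big)e^F\big],\\
\p_\sigma X_3&=\re\big[\big(\cosh u+\sqrt2\big)e^F\big].
\end{split}
\end{equation*}
By \eqref{argcosh}, each factor multiplying $e^F$ has argument of absolute value less than $2\alpha$. Together with \eqref{ImF}, this gives (2).

Along $\G_0$ both $\omega$ and $du$ are real. Along $\G_\pm$ we have $d\zeta=i\,dy$ and $du=(f'(v)+i)\,dv$, so
$$\omega\,du=-e^F\big(1-if'(v)\big)\,dy\,dv .$$
This is real by the choice of $\im F$. By Proposition \ref{Weierstrass} and \eqref{circles}, $X_1$ is constant on $\G_0$ and $X_3$ is constant on $\G_\pm$. Now (3) follows from $X(0)=0$, (1) and (2).

Finally, $\omega$ is real along $\G_1$, so $dX=(\re\Phi)\,\omega$ there. Substituting $u=(-1)^j(s+i\alpha)$ in \eqref{RePhi} and using \eqref{density} gives (4).
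\end{proof}

\section{Capillary Discs in a Box}\label{Capillary Discs}
By \eqref{alongarc}, the points $X(p_{j-1})$ and $X(p_j)$ lie on a common vertical line if and only if the period
\begin{equation}\label{period}
I_j(T)=\int_{-\infty}^{\infty}\sinh s\ e^F\rho_j\,ds,\qquad 1\leq j\leq 2n,
\end{equation}
vanishes. Here $F$ is evaluated along $\G_1\cap P_j$, where it is real. The following lemma is proved in Appendix \ref{Estimates}.

\begin{lma}\label{signs}
There are absolute constants $T_*>4$ and $L>0$ such that on the set of parameters with $\min_jT_j\geq T_*$,
\begin{enumerate}
\item $\pm I_j(T)>0$ whenever $\pm(T_j-T_{j-1})\geq L$,
\item each $I_j$ is a continuous function of $T$.
\end{enumerate}
\end{lma}

\begin{proof}[Proof of Lemma \ref{disc}]
{\bf 1.} \underline{Closing the periods.}
Fix $T_0=T_*+nL$. For $d\in[-L,L]^n$ and $0\leq j\leq n$, put
$$T_j=T_{2n-j}=T_0+d_1+\dots+d_j .$$
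By Lemma \ref{signs} and Theorem \ref{Miranda}, we can choose $d$ so that $I_1=\dots=I_n=0$. If $n=0$ there is nothing to choose.

Since $p_n=i$, Lemma \ref{formulae} (1) and (2) give $X(p_n)=(a,0,0)$ with $a>0$. The points $X(p_j)$ with $j<n$ lie on the same vertical line, and by the symmetry $R$ so do those with $j>n$. As $X_3$ increases with $\sigma$,
$$X(p_j)=(a,0,z_j),\qquad -c<z_0<z_1<\dots<z_{2n}<c .$$
Put $z_{-1}=-c$ and $z_{2n+1}=c$, and let $Q$ be the box with these values of $a$ and $c$.

\

{\bf 2.} \underline{The surface lies in the box.}
Let $\gamma_j$ be the closure of $X(\G_1\cap P_j)$. By \eqref{alongarc}, it lies in the plane $x_1-(-1)^jx_2=a$. By Lemma \ref{formulae} (2), it is a graph over $z_{j-1}\leq x_3\leq z_j$.

Along $\gamma_j$ the function $X_1$ decreases where $s<0$ and increases where $s>0$. Moreover, $s>0$ on $P_0$ and $s<0$ on $P_{2n+1}$. Hence $X_1<a$ on $\G_1$ except at the points $p_j$. Since $x_2=(-1)^j(x_1-a)$ on $\gamma_j$, it follows that $X_1+|X_2|=a$ on $\G_1$. Lemma \ref{formulae} (2) and (3) now give
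\begin{equation}\label{inside}
X_1>0\ \text{ if } y>0,\qquad X_1+|X_2|<a\ \text{ if } y<1,\qquad |X_3|<c\ \text{ if } |\sigma|<\ell .
\end{equation}

\

{\bf 3.} \underline{Embeddedness.}
Since $\nu_2>0$, the map $(X_1,X_3)$ is a local diffeomorphism in the interior of $\O$. It takes $\G_0$ monotonically onto a segment of $\{x_1=0\}$, and $\G_\pm$ monotonically onto segments of $\{x_3=\pm c\}$. It takes $\G_1$ bijectively onto the graph of a positive function of $x_3\in[-c,c]$. So it is injective on $\p\O$, and $X$ is injective by Proposition \ref{graph}.

Along $\G_0$ the surface meets the plane $\{x_1=0\}$ orthogonally, by \eqref{circles}. Let $\S$ be the union of $X(\O)$ and its mirror image in this plane. By the reflection principle and \eqref{inside}, $\S$ is an embedded minimal disc in $Q$ with $\S\cap\p Q=\p\S$.

\

{\bf 4.} \underline{Conclusion.}
The symmetries in (1) hold by construction. The disc $\S$ divides $Q$ into two parts. Its intersection with $\{x_1=0\}$ is a graph $x_2=\varphi(x_3)$ over $[-c,c]$ with $|\varphi|<a$. Since $\nu_2>0$, the normal points towards the part containing $o_B$ and away from the part containing $o_A$. This proves (1).

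The $A$-side $\{x_1-x_2=a\}$ contains the arcs $\gamma_j$ with $j$ even. The arc $\gamma_0$ joins its bottom edge to the edge $\{x_1=a,\ x_2=0\}$, and $\gamma_2,\dots,\gamma_{2n}$ have both ends on the latter edge. The regions they cut off lie over disjoint intervals of $x_3$. The other three vertical sides are images of this one under the symmetries. Each horizontal side contains one arc, formed by $X(\G_\pm)$ and its mirror image. With \eqref{inside}, this proves (2).

Property (3) is \eqref{circles}, and (4) follows from Lemma \ref{corners}.
\end{proof}

\section{Lattice Foams}\label{Lattice Foams}
In this section we prove Theorem \ref{main}. Let $\S\subset Q$ be given by Lemma \ref{disc}. It divides $Q$ into two closed balls $Q_A\ni o_A$ and $Q_B\ni o_B$. Let $S_A$ and $S_B$ be the unions of the $A$-sides and of the $B$-sides. Define the set of walls by
$$W=(Q_B\cap S_A)\cup(Q_A\cap S_B).$$
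Since $\S$ is transverse to $\p Q$, the walls are exactly the regions cut off by the arcs in Lemma \ref{disc} (2). Thus each side of $Q$ carries one wall at a corner, and each vertical side also carries $n$ half-discs.

Let $\Lambda$ be the group generated by the reflections in the sides of $Q$. It has $Q$ as a fundamental domain. Put
$$\mF=\Lambda(\S\cup W).$$

\subsection{Plateau's laws}\label{laws}
It suffices to examine $\mF$ near a point $x\in\S\cup W$.

\

{\bf 1.} \underline{Points outside $\p\S$.}
There is nothing to check in the interior of $\S$. Let $x\in W\setminus\S$, say $x\in Q_A\cap S_B$. The three edges of $Q$ through $o_B$ miss $\S$, so they are disjoint from $Q_A$. Hence $x$ lies on exactly one $B$-side. Near $x$ this side is a wall, and the $A$-sides carry none. The sides through $x$ are mutually perpendicular, so $\mF$ is a plane near $x$.

\

{\bf 2.} \underline{Interior points of the arcs.}
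Let $x$ lie on an open arc in an $A$-side. The outward normals of $Q_B$ along $\S$ and along the wall are $-\nu$ and $e$. Their inner product is $\frac12$, so the dihedral angle of $Q_B$ is $2\pi/3$. Therefore $\S$, its mirror image and the wall meet at equal angles. For an arc in a $B$-side, the same argument applies to $Q_A$, whose outward normals are $\nu$ and $e$.

\

{\bf 3.} \underline{Endpoints of the arcs.}
Here an $A$-side and a $B$-side meet, with perpendicular outward normals $e$ and $e'$. Choose the unit vector $\tau$ along their common edge so that
$$\nu(x)=-\tfrac12e+\tfrac12e'+\tfrac1{\sqrt2}\tau .$$
The arcs in the $A$-side and in the $B$-side leave $x$ in the directions $-\sqrt2e'+\tau$ and $-\sqrt2e-\tau$ respectively. After reflection we obtain the four directions
$$\pm\sqrt2e'+\tau,\qquad\pm\sqrt2e-\tau .$$
These vectors have squared length $3$ and mutual inner products $-1$, so they are the vertices of a regular tetrahedron.

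The vector $\tau$ points into $Q_B$. Hence the wall in the $A$-side, together with its mirror image, spans the first pair of directions. In the same way the wall in the $B$-side spans the second pair. The four copies of $\S$ span the four mixed pairs. Thus $x$ is a tetrahedral vertex, and $\mF$ is an equal-pressure foam.

\subsection{The cells}
Every part of $\p Q_A$ in a $B$-side is a wall, and the $A$-sides carry no walls inside $Q_A$. So the cell $C_A$ containing $Q_A$ is the union of the eight images of $Q_A$ under the group generated by the reflections in the $A$-sides. The cell $C_B\supset Q_B$ is described in the same way, and every cell is an image of $C_A$ or $C_B$ under $\Lambda$.

By Lemma \ref{disc} (2), $Q_A\cap S_A$ is a disc, and the three edges through $o_A$ divide it into three discs. So $Q_A$ is homeomorphic to an octant of a ball, with these three discs corresponding to the flat sides. Hence $C_A$ is a ball.

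The boundary of $C_A$ consists of eight copies of $\S\cup(Q_A\cap S_B)$. Each copy of $\S$ is a face with $4n+6$ sides. The set $Q_A\cap S_B$ consists of $3$ corner walls and $2n$ half-discs. A corner wall has two straight sides, both in $A$-sides of $Q$, so four copies of it form one four-sided face. A half-disc has one straight side, so two copies of it form one two-sided face. This gives $8\cdot3/4=6$ four-sided faces and $8\cdot2n/2=8n$ two-sided faces.

It remains to see that all cells are translates of $C_A$. The group $\Lambda$ is the semidirect product of the lattice $\Lambda_0$ spanned by $(2a,\pm2a,0)$ and $(0,0,4c)$ with the stabiliser of $o_A$, and also with that of $o_B$. So every cell is a $\Lambda_0$-translate of $C_A$ or of $C_B$. The cell $C_A$ is invariant under $x_1\mapsto-x_1$ and under the reflections in the three $A$-sides. Hence it is invariant under their product
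$$M(x)=(x_1,\,-2a-x_2,\,2c-x_3).$$
Therefore $C_B=RC_A=RMC_A=C_A+(0,2a,-2c)$. This vector and $\Lambda_0$ generate a body-centred tetragonal lattice. Theorem \ref{main} is proved.\qed

\section{Prismatic Cells}\label{Prismatic Cells}
We now replace the box by a wedge. In this case there is no period problem.

\begin{proof}[Proof of Theorem \ref{prisms}]
Let $\theta=\pi/N<\pi/6$ and $e=(-\sin\theta,\cos\theta,0)$. The data
$$\Phi=(-\sinh u,\ -i\cosh u,\ 1),\qquad \nu=\frac{(\cos v,\ -\sin v,\ \sinh t)}{\cosh t}$$
satisfy the assumptions of Proposition \ref{Weierstrass} with $\mu=\cosh^2t$. Let $\tanh t_1=\frac12$ and $g(t)=\arcsin(\frac12\cosh t)-\theta$. On $[0,t_1]$ we have $0<g\leq\alpha-\theta$, and $\arctan g'$ increases from $0$ to $\frac\pi2-2\alpha$. On the four sides of the quadrilateral $\{0\leq t\leq t_1,\ 0\leq v\leq g(t)\}$ we have
\begin{equation*}
\begin{aligned}
\nu_2&=0&&\text{on }\{v=0\},&\qquad \nu\cdot e&=-\tfrac12&&\text{on }\{v=g(t)\},\\
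\nu_3&=0&&\text{on }\{t=0\},& \nu_3&=\tfrac12&&\text{on }\{t=t_1\}.
\end{aligned}
\end{equation*}

Map the quadrilateral conformally by $\zeta=\sigma+iy$ onto a rectangle $[0,\ell]\times[0,1]$, taking corners to corners and $\{v=0\}$ to $\{y=0\}$. Let $F$ be holomorphic with bounded imaginary part, equal to $-\arctan g'(t)$ on $\{y=1\}$ and to $0$ on the other sides. Put $\omega=e^Fd\zeta$ and $X=\re\int\Phi\,\omega$. Then $\omega\,du$ is real on all four sides, and \eqref{ImF} holds. By reflection, $X$ is analytic up to the boundary except at $\ell+i$. At that corner, step 2 of Appendix \ref{Regularity} gives the conclusion of Lemma \ref{corners}.

Since $0\leq v\leq v+\theta\leq\alpha$, \eqref{argcosh} and \eqref{ImF} show that
$$\p_\sigma X_3=\re e^F,\quad \p_yX_2=\re[\cosh u\ e^F],\quad \p_y(X\cdot e)=\re[\cosh(u+i\theta)\,e^F]$$
are all positive. By Proposition \ref{Weierstrass}, after a translation the sides $y=0$, $y=1$, $\sigma=0$ and $\sigma=\ell$ are mapped into the planes $x_2=0$, $x\cdot e=0$, $x_3=0$ and $x_3=c$, where $c>0$. So the image $\S$ lies in the wedge
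$$V=\{x_2\geq0,\ x\cdot e\leq0,\ 0\leq x_3\leq c\}$$
of angle $\pi/N$. It meets $\p V$ only along $\p\S$, and it misses the $x_3$-axis. As $\nu_1>0$, Proposition \ref{graph} applied to $(X_2,X_3)$ shows that $\S$ is embedded. It divides $V$ into a compact part $V_A$ containing the axis and an unbounded part $V_B$, and $\nu$ points into $V_B$.

Take $V_A\cap\{x_3=c\}$ and $V_B\cap\{x\cdot e=0\}$ as walls, and apply the reflection group of $V$ to $\S$ and the walls. Across the sides $x_2=0$ and $x_3=0$ the surface $\S$ continues analytically. The other two sides are perpendicular and have the contact angles of a $B$-side and an $A$-side, so Plateau's laws hold as in Section \ref{laws}.

The cell containing $V_A$ consists of $4N$ copies of $V_A$. It is bounded by two planar $N$-sided faces and by $N$ four-sided faces, each made of four copies of $\S$. The copies of $V_B$ form $N$ unbounded cells.
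\end{proof}

\appendix
\section{Estimates for the mixed boundary problem}\label{Estimates}
In this appendix we prove Lemma \ref{signs}. The constants $C_1$ and $C_2$ below are independent of $n$, $j$ and $T$.

\subsection{The density}
\begin{prop}\label{rho}
There is a constant $C_1\geq1$ such that for $1\leq j\leq2n$,
\begin{enumerate}
\item $\rho_j\geq1/C_1$ on $[-T_{j-1}+1,\,T_j-1]$, and $\rho_0\geq1/C_1$ on $[3,\,T_0-1]$,
\item $\rho_j(s)\leq C_1\min\{1,\ e^{-2(s-T_j)},\ e^{2(s+T_{j-1})}\}$ for all $s$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $h=1-y$ is harmonic with $0\leq h\leq1$. It vanishes on $\G_1$ and equals $1$ on $\G_0$, and $\rho_j$ is its inward normal derivative along $\G_1$. We use the coordinates $(s,|v|)$, in which $\G_0\cap P_j=[-T_{j-1},T_j]\times\{0\}$.

For $s$ as in (1), the rectangle $[s-1,s+1]\times[0,\alpha]$ lies in $P_j$ (respectively $P_0$) and its lower side lies in $\G_0$. There $h$ dominates the harmonic measure of the lower side. The normal derivative of this harmonic measure at $(s,\alpha)$ is a positive absolute constant, which gives (1).

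Odd reflection across $\G_1$ and the interior gradient estimate bound $\rho_j$ by an absolute constant. On the half-strip in $P_j\cup P_{j+1}$ ending at $p_j$, the function $h$ is bounded and vanishes on both horizontal sides. Hence, with $k=\pi/(2\alpha)>2$,
$$h=\sum_{m\geq1}c_m\,e^{-mk(s-T_j)}\sin\big(mk(\alpha-v)\big),\qquad|c_m|\leq2,$$
where $s=(-1)^jt$ throughout the half-strip. Differentiating termwise for $s\geq T_j+1$ gives the decay as $s\to\infty$. The half-strip ending at $p_{j-1}$ gives the decay as $s\to-\infty$.
\end{proof}

\subsection{The signs of the periods}
Put $T_*=C_1+4$ and assume $\min_jT_j\geq T_*$. By \eqref{density} and Proposition \ref{rho},
$$\sigma(p_0)+\ell\ \geq\ \int_3^{T_0-1}\rho_0\,ds\ \geq\ 1 .$$
By symmetry $\sigma(p_{2n})\leq\ell-1$. So $\ell\geq1$, and all the integrals \eqref{period} are taken inside $\{|\sigma|\leq\ell-1\}$.

Write the boundary values of $\im F$ on $\G_+$ as $\sum_m\beta_m\sin(m\pi y)$. Then $|\beta_m|\leq1$ by \eqref{slope}. Since $\im F$ is odd in $\sigma$, separation of variables gives
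\begin{equation}\label{series}
F(\zeta)=\sum_{m\geq1}\beta_m\,\frac{\cosh(m\pi\zeta)-1}{\sinh(m\pi\ell)} .
\end{equation}
Therefore
\begin{equation}\label{Fbound}
|F|\leq5\sum_{m\geq1}e^{-m\pi}<1\qquad\text{for }|\sigma|\leq\ell-1 .
\end{equation}

Split $I_j=I_j^+-I_j^-$, where $I_j^\pm$ is the integral of $|\sinh s|\,e^F\rho_j$ over $\{\pm s>0\}$. By \eqref{Fbound} and Proposition \ref{rho}, there is a constant $C_2\geq1$ with
$$C_2^{-1}e^{T_j}\leq I_j^+\leq C_2e^{T_j},\qquad C_2^{-1}e^{T_{j-1}}\leq I_j^-\leq C_2e^{T_{j-1}} .$$
For the lower bounds it suffices to integrate over $[T_j-2,\,T_j-1]$ and $[-T_{j-1}+1,\,-T_{j-1}+2]$. This proves Lemma \ref{signs} (1) with $L=2\log C_2+1$.

\subsection{Continuity of the periods}
Let $T'\to T$, and mark the objects belonging to $T'$ with a prime. Fix a smooth real function $\chi$ on $\C$ with $\chi(0)=1$, supported in $\{|u|<\alpha/2\}$. Define $\Psi:G\to G'$ by
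$$u\mapsto u+(-1)^j(T_j'-T_j)\,\chi\big(u-(-1)^jT_j\big)$$
near the tip of the $j$-th ray in $P_j\cup P_{j+1}$, and by the identity elsewhere. For $T'$ close to $T$, this is a quasiconformal homeomorphism, and its maximal dilatation tends to $1$.

Viewed as a map $\O\to\O'$, it takes corners to corners. By the quasi-invariance of the modulus, $\ell'\to\ell$. Extend $\Psi$ to the plane by reflection. By the compactness of normalised quasiconformal maps (\cite{LV}), every subsequence has a further subsequence converging uniformly on $\O$ to a conformal map fixing the corners. Hence $\Psi$ converges uniformly to the identity.

It follows that $\zeta'\to\zeta$ uniformly as functions of $u$ on $P_j\cap\{|v|\geq\alpha/2\}$. After reflection across $\G_1$, this gives $\rho_j'\to\rho_j$ pointwise. It also follows that $v$, as a function of $y$ on $\G_+$, converges uniformly, so $\beta_m'\to\beta_m$ for every $m$. By \eqref{series}, the integrand of $I_j(T')$ converges pointwise to that of $I_j(T)$. Proposition \ref{rho} (2) and \eqref{Fbound} provide an integrable majorant. So $I_j(T')\to I_j(T)$, which proves Lemma \ref{signs} (2).

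\section{Regularity at the vertices}\label{Regularity}
In this appendix we prove Lemma \ref{corners}. Let $\zeta_0$ be a singular point and $w=\zeta-\zeta_0$. We find a power $z$ of $w$ which maps a neighbourhood of $\zeta_0$ in $\O$ onto a sector of angle $\pi-2\alpha$, and for which $\Phi\,\omega/dz$ is H\"older continuous and non-zero up to $z=0$. Since this vector is null, the lemma follows.

\

{\bf 1.} \underline{The points $p_j$.}
Let $\epsilon=(-1)^j$. The function $i\exp(-\pi\epsilon u/(2\alpha))$ maps the half-strip ending at $p_j$ conformally onto a half-disc, and it is real on $\G_1$. By reflection, it is holomorphic in $w$ with a simple zero at $0$. Hence $e^{\epsilon u}=w^{-2\alpha/\pi}E(w)$, where $E$ is holomorphic and $E(0)\neq0$.

Write $\Phi=\Phi^+e^{\epsilon u}+\Phi^0+\Phi^-e^{-\epsilon u}$ with constant vectors, and note that $\Phi^+\neq0$. With $z=w^{1-2\alpha/\pi}$,
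$$\frac{\Phi\,\omega}{dz}=\frac{e^F}{1-2\alpha/\pi}\Big(\Phi^+E+\Phi^0w^{2\alpha/\pi}+\Phi^-w^{4\alpha/\pi}E^{-1}\Big).$$
Since $F$ is holomorphic across the open side $\G_1$, this has the required properties. The half-disc in $w$ becomes a sector of angle $\pi-2\alpha$ in $z$.

\

{\bf 2.} \underline{The upper corners.}
Here the Gauss image is bounded by two analytic arcs meeting at the angle $2\alpha$. So $u$ is H\"older continuous up to $w=0$ (\cite{Po} Chapter 3), and the boundary values of $\im F$ are H\"older continuous on each of the two sides of $\O$ through $\zeta_0$.

By \eqref{slope}, these values jump up by $\frac\pi2-2\alpha$ as $\arg w$ increases by $\frac\pi2$ from one side to the other. Put $\kappa=1-4\alpha/\pi$. Then $\im F-\kappa\arg w$ is bounded and harmonic, with H\"older continuous boundary values near $w=0$. By Privalov's theorem on conjugate functions, applied in the variable $w^2$, the function $F_1=F-\kappa\log w$ is H\"older continuous up to $w=0$. With $z=w^{1+\kappa}$,
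$$\frac{\Phi\,\omega}{dz}=\frac{e^{F_1}\,\Phi(u)}{1+\kappa}$$
is H\"older continuous and non-zero. The quarter-disc in $w$ becomes a sector of angle $(1+\kappa)\frac\pi2=\pi-2\alpha$ in $z$.\qed

\end{document}
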